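\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=28mm]{geometry}

\def\Sym{\mathrm{Sym}} \def\A{\mathrm{A}} \def\Sy{\mathrm{S}}
\def\cA{\mathcal A} \def\cB{\mathcal B} \def\cG{\mathcal G}
\def\cK{\mathcal K} \def\cL{\mathcal L} \def\cP{\mathcal P}
\def\EE{\mathbb E} \def\MI{\mathbf I}
\def\cyc{\mathrm{cyc}} \def\fix{\mathrm{fix}}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[Intersecting subsets and alternating groups]{Intersecting subsets in permutation groups with alternating socle}
\author{Claude}
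\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset $S$ of a transitive group $G\le\Sym(\Omega)$ is {\it intersecting} if any two of its elements agree at some point. Li, Pantangi, Song and Xie conjectured that $|S|=O(|G_\omega||\Omega|^{1/2})$ whenever $G$ is quasiprimitive, and verified this for the Suzuki groups. We treat the groups with socle $\A_m^k$, where $m\to\infty$ and $k$ is arbitrary. For primitive groups we prove the conjecture, with the smaller exponent $1/3+o(1)$. For quasiprimitive groups, and in particular for every transitive action of $\A_m$, we prove that $|S|\le|G_\omega||\Omega|^{1/2+o(1)}$, and we show that the exponent $1/2$ is best possible. The main tool is a theorem on arbitrary sets of permutations: any subset of $\Sy_m$ of size at least $(m!)^{1/2+\eps}$ contains elements $x,y$ such that a positive proportion of the points lie on long cycles of $xy^{-1}$ of distinct prime lengths.
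\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group acting transitively on a finite set $\Omega$, and let $\omega\in\Omega$. We call $xy^{-1}$ the {\it ratio} of $x,y\in G$.

\begin{definition}
A subset $S\subseteq G$ is {\it intersecting} if every ratio of two of its elements has a fixed point. Following \cite{LPSX}, we write $\rho(G/\Omega)$ for the largest value of $|S|/(|G_\omega|\sqrt{|\Omega|})$ over all intersecting subsets $S$.
\end{definition}

The group has the {\it EKR property} if $|S|\le|G_\omega|$ for all such $S$. Every $2$-transitive group has this property \cite{MST}, but primitive groups can be far from having it. Li, Pantangi, Song and Xie proposed the following limit on the failure.

\begin{conjecture}[\cite{LPSX}]\label{conj}
The invariant $\rho(G/\Omega)$ is bounded on the class of finite quasiprimitive permutation groups.
\end{conjecture}

They reduced the conjecture to the almost simple and product action types, proved that $\rho(G/\Omega)<\sqrt2/2$ for the Suzuki groups, and asked whether $\sqrt2/2$ is an asymptotic bound in general.

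For symmetric groups, sharp results are known for particular actions. These include the natural action \cite{DF}, the actions on $t$-tuples \cite{EFP,KKLS}, and the actions on $t$-subsets with $t$ fixed \cite{Ellis,BMR}. Intersecting {\it subgroups} of primitive groups with alternating socle are studied in \cite{HLX}. For an arbitrary action, the best bound we know of has the form $|S|=o(|G_\omega||\Omega|)$ and comes from the cliques of derangements found in \cite{FPS}.

Our first theorem gives the conjectured exponent for all of these actions at once.

\begin{theorem}\label{thm:qp}
For each $\eps>0$ there exists $m_0$ with the following property. If $G\le\Sym(\Omega)$ is quasiprimitive with socle $\A_m^k$, where $m\ge m_0$ and $k\ge1$, then every intersecting subset $S$ satisfies
\[|S|\le|G_\omega|\,|\Omega|^{1/2+\eps}.\]
\end{theorem}

For primitive groups we obtain more than the conjecture predicts.

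\begin{theorem}\label{thm:prim}
For each $\eps>0$ there exists $m_0$ with the following property. If $G\le\Sym(\Omega)$ is primitive with socle $\A_m^k$, where $m\ge m_0$ and $k\ge1$, then every intersecting subset $S$ satisfies
\[|S|\le|G_\omega|\,|\Omega|^{1/3+\eps}.\]
In particular, Conjecture~$\ref{conj}$ holds for these groups once $m$ is large, and $\rho(G/\Omega)\to0$ as $m\to\infty$.
\end{theorem}

Without primitivity, the exponent in Theorem~\ref{thm:qp} cannot be lowered.

\begin{theorem}\label{thm:sharp}
For each large $m$, the group $G=\A_m$ has a faithful transitive action with an intersecting subgroup of order $|G_\omega||\Omega|^{1/2-o(1)}$.
\end{theorem}

These theorems determine the exponent, but they do not settle Conjecture~\ref{conj} for imprimitive groups with socle $\A_m^k$, where a factor $|\Omega|^{o(1)}$ remains. They also say nothing when $m$ is small.

Whether an element of $\Sy_m$ fixes a coset of a subgroup $H$ depends only on its cycle type. A subgroup containing an element with many long cycles of distinct prime lengths must be large, once a few primes are excluded (Lemma~\ref{lem:group}). Our main task is therefore to find such cycles in a ratio of two elements of $S$, knowing nothing about $S$ except its size.

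\begin{theorem}\label{thm:cycles}
Let $0<\eps\le1/10$, let $m$ be large in terms of $\eps$, and let $Q$ be a set of at most $m^{(1-\eps)/2}$ primes. Let $x,y$ be independent random elements of $\Sy_m$ with the same distribution, in which no permutation has probability greater than $1/M$. Then, with probability at least $9^{-m}$, the ratio $xy^{-1}$ has $k\ge0$ cycles whose lengths are distinct primes $p_1,\dots,p_k\ge m^{1/2+\eps}$ outside $Q$, such that
\[M\le\exp(m^{1-\eps/10})\,m^{(1/2+2\eps)f}\,p_1!\cdots p_k!,\qquad\text{where } f=m-p_1-\dots-p_k.\]
\end{theorem}

For the uniform distribution on a set $S$ we may take $M=|S|$. The theorem then says that $S$ is not much larger than a Young subgroup built on the prime cycles of one ratio, apart from a factor of about $\sqrt m$ for each remaining point.

The closest earlier results concern a single cycle or the parity of the cycle lengths. Cibulka \cite{Cib} showed that $m^{m/2+o(m)}$ permutations force a ratio with a $2$-cycle. Kane, Lovett and Rao \cite{KLR} showed that more than $m!/2^{(m-4)/2}$ permutations force a ratio with exactly one nontrivial cycle. Lindzey \cite{Lin} showed that more than $2^{m-1}$ permutations force a nontrivial ratio of odd order.

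The elements of $S$ may all be far apart, so we cannot modify them locally. The idea behind Theorem~\ref{thm:cycles} is that local changes become possible after the values at some points are forgotten. A typical element can then be multiplied by any selection from a long list of disjoint $3$-cycles. Starting from a ratio of odd order, we use these $3$-cycles first to merge cycles, and then to lengthen them two points at a time until their lengths are prime.

The $3$-cycles are constructed in Section~\ref{sec:flex}, and Theorem~\ref{thm:cycles} is deduced in Section~\ref{sec:cycles}. Sections~\ref{sec:sym} and~\ref{sec:prim} contain the proofs of Theorems~\ref{thm:qp} and~\ref{thm:prim}, which use the classification of finite simple groups through \cite{Mar} and \cite{BG}. The examples for Theorem~\ref{thm:sharp} are given in Section~\ref{sec:ex}.

\section{Flexible families and $3$-cycles}\label{sec:flex}

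We write $[m]=\{1,\dots,m\}$. Maps act on the right, and logarithms are natural. In this section and the next, $0<\eps\le1/10$ is fixed, $m$ is large in terms of $\eps$, and
\[r=m^{1/2+\eps},\qquad \eta=\eps/8,\qquad L=rm^{-\eta},\qquad s=\lceil m^{3\eta}\rceil,\qquad T=2\lceil m^{1-\eta}\rceil.\]
For a family $\cA$ of injections $I\to[m]$, where $I\subseteq[m]$, and for $J\subseteq I$, let $\cA_J$ be the set of restrictions $x|_J$ with $x\in\cA$.

\begin{definition}
A nonempty family $\cA$ of injections $I\to[m]$ is {\it flexible} if $|\cA_{I\setminus K}|\le r^{-|K|}|\cA|$ for all $K\subseteq I$.
\end{definition}

This is an averaged form of the pseudo-cube condition of Daniely and Shalev-Shwartz \cite{DS}.

\subsection{Available $3$-cycles}

Let $P$ be a probability distribution on injections $I\to[m]$, and suppose that $P(x)>0$. For $u\in I$, let $\nu_u^x$ be the conditional distribution of the image of $u$, given that all other points have the same images as under $x$. We say that
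\begin{itemize}
\item $u$ is {\it heavy} at $x$ if $\nu^x_u(u^x)>1/L$, and {\it light} otherwise;
\item a $3$-cycle $\tau\in\Sym(I)$ is {\it available} at $x$ if $P(\tau x)>0$;
\item $u$ is {\it rich} at $x$ if there are $s$ available $3$-cycles whose supports meet pairwise in exactly $\{u\}$.
\end{itemize}

\begin{lemma}\label{lem:rich}
Let $x$ have distribution $P$, and let $q_u$ be the probability that $u$ is heavy. Then the expected number of points that are not rich is at most $4\sum_uq_u+O(T)$.
\end{lemma}

\begin{proof}
Put $\theta=m^{-4\eta}\ge1/L$, and fix $K\subseteq I$. For $u\in K$, let $X_u$ be the set of those $x$ with $P(x)>0$ at which no available $3$-cycle in $\Sym(K)$ moves $u$. Write $x[u\to j]$ for the map obtained from $x$ by changing the image of $u$ to $j$. Resampling the image of $u$ preserves $P$, so
\[P(X_u)=\sum_{x,j:\ x[u\to j]\in X_u}P(x)\nu_u^x(j).\]
Let $\Sigma^x(j)$ be the sum of $\nu_w^x(j)$ over the points $w\in K$ that are light at $x$. We divide the terms above into three classes.

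The terms in which $u$ is heavy at $x$ or at $x[u\to j]$ contribute at most $2q_u$.

The terms in which $u$ is light at $x$ and $\Sigma^x(j)<2\theta$ contribute at most $2\theta m$, even after summing over all $u\in K$.

In each remaining term we have $\nu_u^x(j)\le1/L\le\theta$ and $\Sigma^x(j)\ge2\theta$. Hence
\[P(x)\nu_u^x(j)\le\frac1{\theta L}\sum_wP(x)\nu_w^x(j),\]
where $w$ runs over the points of $K\setminus\{u\}$ that are light at $x$ and satisfy $\nu_w^x(j)>0$. For such $w$, put $x'=x[w\to j]$ and $a=w^x$. Then
\[P(x)\nu_w^x(j)=P(x')\nu_w^x(a)\le P(x')/L.\]
The triple $(x',a,w)$ determines $x$ and $j$, and the element $x[u\to j]\in X_u$ is obtained from $x'$ by sending $u$ to $w^{x'}$ and $w$ to $a$. Suppose that the same pair $(x',a)$ occurs with two points $w\ne w'$. The two resulting elements of $X_u$ map $(u,w,w')$ to
\[(w^{x'},\,a,\,w'^{x'})\quad\text{and}\quad(w'^{x'},\,w^{x'},\,a),\]
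and they agree elsewhere. So they differ by a $3$-cycle on $\{u,w,w'\}$, contrary to the definition of $X_u$. Thus each pair $(x',a)$ occurs at most once, and the remaining terms contribute at most $m/(\theta L^2)$. Altogether,
\begin{equation}\label{e:K}
\sum_{u\in K}P(X_u)\le2\sum_{u\in K}q_u+2\theta m+\frac{|K|m}{\theta L^2}.
\end{equation}

Now put each point into $K$ independently with probability $1/(4s)$. If $u$ is not rich at $x$, then some set of fewer than $2s$ points, not containing $u$, meets every available $3$-cycle that moves $u$. So the event that $u\in K$ and $x\in X_u$ has probability at least $1/(8s)$. Taking expectations in (\ref{e:K}) gives the bound $4\sum_uq_u+16s\theta m+2m^2/(\theta L^2)$. The last two terms are $O(T)$.
\end{proof}

\subsection{Simultaneous $3$-cycles}

Two available $3$-cycles need not have an available product. We get around this by conditioning on each choice before making the next one.

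\begin{construction}\label{cons:process}
Let $\cA$ be flexible with $d=|I|\ge2T$. Choose the following independently:
\begin{itemize}
\item a uniformly random $x\in\cA$;
\item a uniformly random sequence $v_1,\dots,v_T$ of distinct points of $I$;
\item a set $R\subseteq I$ containing each point independently with probability $m^{-\eta}$;
\item a sequence $\xi=(\xi_0,\dots,\xi_{T-1})$ of independent terms, each of which is blank with probability $1-1/s$ and otherwise uniform in $I\times[s]$.
\end{itemize}
Put $I_t=I\setminus\{v_1,\dots,v_t\}$ and $W=R\cup\{v_1,\dots,v_T\}$.

We define {\it records} $h_0,\dots,h_T$, starting with $h_0$ empty. Let $P_t$ be the conditional distribution of $x|_{I_t}$ given $h_t$. The words heavy, available and rich {\it at time $t$} refer to $P_t$ and $x|_{I_t}$. For each $u$ that is rich at time $t$, choose $3$-cycles $\tau_t(u,1),\dots,\tau_t(u,s)$ that witness this, by a fixed rule depending only on $h_t$ and $x|_{I_t}$. If $\xi_t=(u,i)$ and $u\in I_t$ is rich at time $t$, we say that $\tau_t(u,i)$ is {\it selected} at time $t$. The record $h_{t+1}$ consists of $h_t$, $\xi_t$ and $v_{t+1}$, together with the selected $3$-cycle, if there is one, and the values of $x$ on its support.
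\end{construction}

\begin{lemma}\label{lem:cube}
The selected $3$-cycles have disjoint supports. Let $X$ be the union of $I_T$ and these supports. If $\sigma$ is a product of distinct selected $3$-cycles, then some $z\in\cA$ agrees with $\sigma x$ on $X$.
\end{lemma}

\begin{proof}
A $3$-cycle available at time $t$ cannot move a point whose image is recorded in $h_t$. This proves the first claim.

Call $z\in\cA$ {\it compatible} with $h_t$ if it has positive conditional probability given $h_t$. Let $\sigma_t$ be the product of the factors of $\sigma$ selected at time $t$ or later. By downward induction, we find $z_t$ that is compatible with $h_t$ and agrees with $\sigma_tx$ on $X$. Put $z_T=x$, and put $z_t=z_{t+1}$ if $\sigma_t=\sigma_{t+1}$.

Suppose that $\sigma_t=\tau\sigma_{t+1}$ with $\tau\ne1$. Since $z_{t+1}$ is compatible with $h_{t+1}$, which records $\tau$, the $3$-cycle $\tau$ is available at $z_{t+1}|_{I_t}$ for $P_t$. So some $z_t$ compatible with $h_t$ agrees with $\tau z_{t+1}$ on $I_t$. Each point of $X\setminus I_t$ lies in a $3$-cycle selected before time $t$, so its image is recorded in $h_t$. Hence $z_t$ agrees with $\tau z_{t+1}$ on all of $X$. Finally, take $z=z_0$.
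\end{proof}

For $u\in I\setminus W$ rich at time $t$, let $N_t(u)$ be the set of $v\in I\setminus W$ such that some $\tau_t(u,i)$ has support $\{u,v,w\}$ with $w\in W$. We call $u\in I\setminus W$ {\it ready} at time $t$ if it is rich, $|N_t(u)|\ge m^{2\eta}/4$, and some $\tau_t(u,i)$ moves two points of $W$. Let $b_t$ be the number of points of $I\setminus W$ that are not ready at time $t$.

The next lemma shows that the conditioning does little harm. Its telescoping argument is modelled on correlation rounding; see \cite{RT}.

\begin{lemma}\label{lem:ready}
In Construction~$\ref{cons:process}$ we have $\EE\sum_{t<T}b_t=O(T^2)$.
\end{lemma}

\begin{proof}
Let $\MI$ denote mutual information, write $v=v_{t+1}$, and put
\[\phi_t=\MI(x|_{I_t};h_t\mid I_t),\qquad \iota_t=\MI(v^x;h_t\mid x|_{I_{t+1}},I_t,v).\]
Given $I_t$, the point $v$ is uniform in $I_t$ and independent of $(x,h_t)$. So the chain rule gives $\phi_t=\MI(x|_{I_{t+1}};h_t\mid I_t,v)+\iota_t$. The term $\xi_t$ is independent of $(x,h_t,v)$. The rest of the new record is empty when $\xi_t$ is blank, and otherwise takes at most $m^7$ values. Since the points $v_i$ are independent of $x$, it follows that
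\[\phi_{t+1}\le\phi_t-\iota_t+7(\log m)/s.\]
As $\phi_0=0$ and $\phi_T\ge0$, the average of $\iota_t$ over $t<T$ is at most $7(\log m)/s$.

The point $v$ is heavy at time $t$ exactly when $v^x$ belongs to a certain list of at most $L$ values, determined by $h_t$, $v$ and $x|_{I_{t+1}}$. Suppose that we resample $h_t$ from its conditional distribution given $(x|_{I_{t+1}},I_t,v)$. The list then depends only on $x|_{I\setminus\{v\}}$ and on randomness independent of $x$. By flexibility, it contains $v^x$ with probability at most $L/r=m^{-\eta}$. Pinsker's inequality now shows that, without the resampling, $v$ is heavy with probability at most $m^{-\eta}+\sqrt{\iota_t}$. The average of this over $t$ is $O(m^{-\eta})$. So, on average over $t$, the expected number of heavy points is $O(T)$. By Lemma~\ref{lem:rich}, the same holds for the points of $I_t$ that are not rich.

Finally, fix $x$, $h_t$ and a rich point $u$. Removing $u$ from the supports of the $\tau_t(u,i)$ leaves $s$ disjoint pairs. Each pair meets $\{v_{t+1},\dots,v_T\}$ with probability at most $4T/d$. So, with probability at least $1-8T/d$, at least $s/2$ pairs miss this set. Each of these pairs independently lies in $R$ with probability $m^{-2\eta}$, and has exactly one point in $R$ with probability at least $m^{-\eta}$. By Chernoff's inequality, the probability that $u$ lies outside $W$ and is not ready is at most $8T/d+1/m$. Summing over $u$ and $t$ proves the lemma.
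\end{proof}

\section{Ratios with cycles of prime length}\label{sec:cycles}

For injections $x,y:I\to[m]$, a {\it cycle of $xy^{-1}$} is a cyclic sequence $(u_1,\dots,u_\ell)$ of distinct points of $I$ with $u_i^x=u_{i+1}^y$ for all $i$. It remains a cycle of the ratio however $x$ and $y$ are extended to permutations. If $x$ and $y$ have the same image, then $xy^{-1}\in\Sym(I)$. We write $\cyc(g)$ for the number of cycles of a permutation $g$, including fixed points.

\subsection{Ratios of odd order}

Let $\cA$ be flexible with $d=|I|$, and let $W\subseteq I$. Call $x,y\in\cA$ {\it equivalent} if they have the same image and agree on $W$. Call $(x,y)$ an {\it odd pair} if, in addition, $xy^{-1}$ has odd order and has at most $2m^{3/4}$ cycles on $I\setminus W$. The following is a counting relative of Lindzey's theorem \cite{Lin}.

\begin{lemma}\label{lem:odd}
Let $\cG\subseteq\cA$ with $|\cG|\ge\frac34|\cA|$, and put $N=\binom mdm^{|W|}$. Then $\cG\times\cG$ contains at least $2^{-2m^{3/4}-5}|\cA|^2/N$ odd pairs.
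\end{lemma}

\begin{proof}
There are at most $N$ equivalence classes. Remove from $\cG$ the classes of size less than $|\cA|/(4N)$. At least $|\cA|/2$ elements remain. Choose $x\in\cA$ uniformly, then choose $y$ uniformly in the class of $x$, and let $g$ be the restriction of $xy^{-1}$ to $I\setminus W$.

Let $K$ be a $j$-subset of $I\setminus W$. Divide $\cA$ into cells according to the image and the restriction to $I\setminus K$. The cells refine the classes, and by flexibility there are at most $\binom mjr^{-j}|\cA|$ of them. If the points of $K$ lie on different cycles of $g$, then $g$ is determined by its values outside $K$, since each path ending in $K$ must be closed up on itself. For given $y$, each cell therefore contains at most one such $x$. So this event has probability at most $\binom mjr^{-j}$. Summing over $K$ gives $\EE\binom{\cyc(g)}j\le\binom mj^2r^{-j}$, and hence
\[\EE\,4^{\cyc(g)}\le\sum_j\binom mj^2(3/r)^j\le\bigl(1+\sqrt{3/r}\bigr)^{2m}\le\exp(m^{3/4}).\]

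Regard $g$ as a permutation matrix, and let $\psi(g)=\det(1+g)$. Then $\psi(g)=2^{\cyc(g)}$ if $g$ has odd order, and $\psi(g)=0$ otherwise. Moreover, $\psi$ is the character of the exterior algebra of the permutation module, so $\psi-1$ is a character. The sum of a character over all ratios of a set is nonnegative. Applying this to the part of $\cG$ in each class, and then using the Cauchy--Schwarz inequality, we obtain
\[\EE\bigl[1_\cG(x)1_\cG(y)\psi(g)\bigr]\ge\EE\bigl[1_\cG(x)1_\cG(y)\bigr]\ge1/4.\]
The pairs with $\cyc(g)>2m^{3/4}$ contribute at most $2^{-2m^{3/4}}\exp(m^{3/4})\le1/8$ to the left side. So $(x,y)$ is an odd pair in $\cG\times\cG$ with probability at least $2^{-2m^{3/4}-3}$. Each such pair has probability at most $4N/|\cA|^2$, and the lemma follows.
\end{proof}

\subsection{Merging and lengthening cycles}

Let $Q$ be as in Theorem~\ref{thm:cycles}.

\begin{proposition}\label{prop:flex}
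Let $\cA$ be flexible with $d=|I|$, and put $E=\binom md\exp(m^{1-\eps/9})$. For at least $|\cA|^2/E$ pairs $(z,y)\in\cA\times\cA$, there are cycles of $zy^{-1}$ whose lengths are distinct primes $p_1,\dots,p_k\ge r$ outside $Q$, such that
\[|\cA|\le E\,r^{d-p_1-\dots-p_k}\,p_1!\cdots p_k!.\]
\end{proposition}

\begin{proof}
Note that $m^{O(T)}\le\exp(m^{1-\eps/9})$. If $d<2T$, we take $k=0$. So assume that $d\ge2T$, and apply Construction~\ref{cons:process}.

By Lemma~\ref{lem:ready} and Markov's inequality, we may fix values of $v_1,\dots,v_T$ and $R$ for which $|W|=O(T)$ and the conditional expectation of $\sum_tb_t$ is $O(T^2)$. The records, the selected $3$-cycles and the sets $N_t(u)$ keep their original definitions, and are now functions of $x$ and $\xi$. By Markov's inequality again, there is a set $\cG\subseteq\cA$ of size at least $\frac34|\cA|$ such that $\EE_\xi\sum_tb_t=O(T^2)$ for each $x\in\cG$. By Lemma~\ref{lem:odd}, $\cG\times\cG$ contains at least $|\cA|^2/\Lambda$ odd pairs, where $\Lambda=\binom mdm^{O(T)}$.

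Fix such a pair $(x,y)$, so that only $\xi$ is random. Put $g_0=xy^{-1}$. At time $t$ we may {\it use} the selected $3$-cycle $\tau$, in which case $g_{t+1}=\tau g_t$; otherwise $g_{t+1}=g_t$. The selected $3$-cycles are disjoint, so any point of $W$ moved by $\tau$ is fixed by $g_t$. The rules below therefore use $\tau$ only when its points lie on three different cycles of $g_t$. These three cycles are then merged, and all cycle lengths remain odd. Let $\Pi_t$ be the partition of $I\setminus W$ induced by the cycles of $g_t$, and let $\Pi_t!$ be the product of the factorials of the sizes of its parts.

\subsubsection*{Step 1: merging}
For $t<T/2$, use $\tau$ if exactly one of its points is in $W$ and the other two lie in different parts of $\Pi_t$. This happens at most $2m^{3/4}$ times. Let $c_t$ be the number of ready points $u$ such that $N_t(u)$ is not contained in the part of $\Pi_t$ containing $u$. Given $\xi_0,\dots,\xi_{t-1}$, a $3$-cycle is used at time $t$ with probability at least $c_t/(ms^2)$. Hence
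\[\EE_\xi\sum_{t<T/2}c_t\le2m^{7/4}s^2=O(T^2).\]

\subsubsection*{Step 2: lengthening}
To each cycle of $g_{T/2}$ of length $\ell\ge r$ we assign a {\it target} prime in $[\ell,\ell+\ell m^{-\eps}]$. This interval has length at least $\max(\sqrt m,\ell^{4/5})$. By Ingham's theorem \cite{Ing}, the number of primes in $[\ell,\ell+h]$ is asymptotic to $h/\log\ell$ for $\ell^{4/5}\le h\le\ell$. So the interval contains at least $\sqrt m/(2\log m)>m/r+|Q|$ primes, and we can choose the targets distinct and outside $Q$.

For $t\ge T/2$, use $\tau$ if two of its points are in $W$ and the third lies on a cycle that is shorter than its target. This lengthens that cycle by $2$, and it happens at most $m^{1-\eps}$ times. No target is overshot, because lengths and targets are odd. Let $U_t$ be the set of points of $I\setminus W$ on cycles of $g_t$ that are shorter than their targets. Given the past, a $3$-cycle is used at time $t$ with probability at least $(|U_t|-b_t)/(ms^2)$. Since $U_T\subseteq U_t$, we get
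\[\tfrac T2\,\EE_\xi|U_T|\le m^{2-\eps}s^2+O(T^2)=O(T^2).\]

\subsubsection*{Step 3: counting}
Say that $(x,y)$ {\it succeeds} if $|U_T|\le CT$ and $b_t+c_t\le CT$ for some $t<T/2$. If the constant $C$ is large enough, then each of our odd pairs succeeds with probability at least $1/2$. Fix $\xi$ for which at least $|\cA|^2/(2\Lambda)$ pairs succeed, and choose such a time $t$ for each of them.

For given $x$ and $t$, the ready points and the sets $N_t(u)$ do not depend on $y$. Choose a set $Z\subseteq I\setminus W$ of at most $T$ points that meets $N_t(u)$ for every ready $u$. This is possible because $T$ random points miss a given one of these sets with probability at most $\exp(-m^\eta/2)$. With $b_t+c_t$ exceptions, each $u\in I\setminus W$ lies in the same part of $\Pi_t$ as the least element of $N_t(u)\cap Z$. So we can specify $\Pi_t$ by listing the exceptions and saying which part contains each exception and each point of $Z$. For given $x$, the successful pairs therefore produce only $m^{O(T)}$ partitions $\Pi_t$.

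Given $x$ and $\Pi_t$, there are at most $\Pi_t!$ choices for $y$, since $xy^{-1}$ fixes $W$ pointwise and each part of $\Pi_t$ setwise. It follows that at least $|\cA|^2/(4\Lambda)$ successful pairs satisfy
\[|\cA|\le\Lambda m^{O(T)}\,\Pi_t!.\]
For such a pair, let $p_1,\dots,p_k$ be the targets that are reached. Every other cycle of $g_T$ either has length less than $r$ or meets $I\setminus W$ in a subset of $U_T$. As $\Pi_t$ refines $\Pi_T$, we have
\[\Pi_t!\le\Pi_T!\le m^{CT}\,r^{d-p_1-\dots-p_k}\,p_1!\cdots p_k!.\]

Finally, $g_T=\sigma xy^{-1}$, where $\sigma$ is the product of the used $3$-cycles. Let $z$ and $X$ be as in Lemma~\ref{lem:cube}. Every nontrivial cycle of $g_T$ lies in $X$, so it is a cycle of $zy^{-1}$. Since $z$ differs from $x$ at no more than $4T$ points, each pair $(z,y)$ arises from at most $m^{O(T)}$ pairs $(x,y)$. This proves the proposition.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:cycles}}
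For an injection $F$ from a subset of $[m]$ to $[m]$, let $\mu(F)$ be the probability that $x$ extends $F$. For each possible value of $x$, choose $J(x)\subseteq[m]$ to minimise $\mu(x|_J)r^{|J|}$. Some set $J$ is chosen with probability at least $1/\bigl((m+1)\binom m{|J|}\bigr)$. List the distinct restrictions $x|_J$ with $J(x)=J$ as $F_1,F_2,\dots$, in decreasing order of $\mu$. There are at most $m!$ of them. Comparison with the harmonic series gives an index $N$ such that $\theta=\mu(F_N)$ satisfies
\[N\theta\ge1/\Lambda,\qquad\text{where }\Lambda=m^3\binom m{|J|}.\]
By the minimality of $J(x)$, we have $\theta\le r^{m-|J|}/M$.

Let $\cB=\{F_1,\dots,F_N\}$, and choose $I\subseteq J$ to maximise $|\cB_I|r^{-|I|}$. Put $\cA=\cB_I$ and $d=|I|$. Then $\cA$ is flexible, and
\[|\cA|\ge Nr^{d-|J|}\ge Mr^{d-m}/\Lambda.\]
By minimality again, each $F\in\cA$ has $\mu(F)\ge\theta r^{|J|-d}\ge1/(\Lambda|\cA|)$. So $(x|_I,y|_I)$ is one of the pairs in Proposition~\ref{prop:flex} with probability at least $1/(\Lambda^2E)\ge9^{-m}$. In that case
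\[M\le\Lambda E\,r^f\,p_1!\cdots p_k!.\]
The binomial coefficients in $\Lambda$ and $E$ both have the form $\binom mj$ with $j\le f$, and $\binom mj\le m^{\eps j/2}(1+m^{-\eps/2})^m\le m^{\eps f/2}\exp(m^{1-\eps/2})$. The theorem follows. \qed

\section{Intersecting subsets of symmetric groups}\label{sec:sym}

For $H\le\Sy_m$, we call $S\subseteq\Sy_m$ {\it $H$-intersecting} if every ratio of two of its elements is conjugate to an element of $H$. Equivalently, $S$ is intersecting for the action on the cosets of $H$. The {\it density} of $S$ is $|S|/m!$. Multiplying $S$ on the right by a permutation does not change its ratios.

\subsection{Subgroups with long cycles of prime length}

A {\it Cameron group} is a primitive group lying between $\A_a^j$ and $\Sy_a\wr\Sy_j$, acting on $j$-tuples of $i$-subsets of $[a]$, where $1\le i\le a/2$. By a theorem of Mar\'oti \cite{Mar}, every other primitive group of degree $e>24$ has order less than $e^{1+\log_2e}$.

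\begin{lemma}\label{lem:group}
Let $m$ be large, let $H\le\Sy_m$, and let $r\ge2\sqrt m$. There is a set $Q$ of at most $4(m/r)\log m$ primes with the following property. If an element of $H$ has cycles whose lengths are distinct primes $p_1,\dots,p_k\ge r$ outside $Q$, then $p_1!\cdots p_k!\le2^{\sqrt m}|H|$.
\end{lemma}

\begin{proof}
On each orbit of $H$, choose a maximal chain of block systems. For a block $B$ in this chain with $|B|>1$, let $\Delta_B$ be the set of blocks of the next finer system that lie in $B$. The stabiliser of $B$ induces a primitive group $H(B)$ on $\Delta_B$. Call $B$ {\it large} if $|\Delta_B|\ge r$. Since $r^2>m$, the large blocks are disjoint, so there are at most $m/r<r$ of them.

Let $Q$ consist of the primes $p\ge r$ that divide $|H(B)|$ for some large $B$ such that $H(B)$ does not contain the alternating group on $\Delta_B$. If such a group $H(B)$ is a Cameron group, then $ij\ge2$, so $a,j<2\sqrt m$ and it contributes no primes. Otherwise it contributes at most $2+2\log_2m$ primes. Thus $|Q|\le4(m/r)\log m$.

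Let $g$ be the $\{p_1,\dots,p_k\}$-part of the given element. It lies in the kernel $H_1$ of the action of $H$ on the large blocks. Let $B_i$ be the smallest block containing the given cycle of length $p_i$. The members of $\Delta_{B_i}$ that meet this cycle form a $p_i$-cycle of $g$. So $B_i$ is large, and $H(B_i)$ contains the alternating group. Its nontrivial normal subgroup induced by $H_1$ also contains the alternating group.

Let $N$ be the group induced on $\bigcup_i\Delta_{B_i}$ by the elements of $H_1$ that are even on each $\Delta_{B_i}$. Then $N$ contains the image of $g$ and is a subdirect product of alternating groups of degree greater than $6$. Hence $N\cong\A_{e_1}\times\dots\times\A_{e_l}$ with $l\le k\le\sqrt m$, and its action on each $\Delta_{B_i}$ is equivalent to the natural action of one factor. Cycles of different lengths are disjoint, so the primes $p_i$ belonging to a factor $\A_e$ have sum at most $e$. Therefore $p_1!\cdots p_k!\le e_1!\cdots e_l!=2^l|N|\le2^{\sqrt m}|H|$.
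\end{proof}

\subsection{Ratios with one very long cycle}

The error term in Theorem~\ref{thm:cycles} is too large for subgroups of subexponential index. For these we also need the character theory of $\Sy_m$, for which we refer to \cite{Sag}.

For a partition $\lambda$ of $m$, let $\chi_\lambda$ be the corresponding irreducible character and $d_\lambda$ its degree. For nonempty $A\subseteq\Sy_m$, let $w_\lambda(A)$ be the average of $\chi_\lambda(xy^{-1})$ over $x,y\in A$. This is the squared Hilbert--Schmidt norm of the average over $A$ of a unitary representation affording $\chi_\lambda$. In particular,
\begin{equation}\label{e:parseval}
w_\lambda(A)\ge0,\qquad\sum_\lambda d_\lambda w_\lambda(A)=m!/|A|.
\end{equation}
For $2\le t\le m/2$, let $\cP_t$ be the set of partitions of $m$ of the form $(a,t,1^b)$ or $(t-1,k,1^b)$. Then $|\cP_t|\le m$. The hook length formula gives
\begin{equation}\label{e:hook}
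d_{(a,k,1^b)}=\frac{m!}{a!\,(k-1)!\,b!}\cdot\frac{a-k+1}{(a+b+1)(k+b)}\ge\frac{m!}{m^2\,a!\,(k-1)!\,b!}.
\end{equation}

\begin{lemma}\label{lem:test}
Let $A,B\subseteq\Sy_m$ be nonempty. If no $xy^{-1}$ with $x\in A$ and $y\in B$ has a cycle of length $m-t+1$, then $\sum_{\lambda\in\cP_t}\sqrt{w_\lambda(A)w_\lambda(B)}\ge1$.
\end{lemma}

\begin{proof}
Let $g$ be the product of a fixed $(m-t+1)$-cycle and a uniformly random permutation of the other $t-1$ points. By the Murnaghan--Nakayama rule, $\EE\chi_\lambda(g)=\pm1$ if $\lambda$ is obtained from $(t-1)$ by adding a rim hook, and $\EE\chi_\lambda(g)=0$ otherwise. The partitions so obtained are $(m)$ and the members of $\cP_t$. By column orthogonality, $\sum_\lambda\chi_\lambda(g)\chi_\lambda(xy^{-1})=0$ for all $x\in A$ and $y\in B$. Now average over $g$, $x$ and $y$. The term $\lambda=(m)$ equals $1$, and the Cauchy--Schwarz inequality bounds the other terms as required.
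\end{proof}

\begin{corollary}\label{cor:sets}
Let $H=\Sy_t\times\Sy_{m-t}$ with $1\le t\le m/2$, and let $S$ be $H$-intersecting. Then $|S|\le|H|\binom mt^{o(1)}$ as $m\to\infty$, uniformly in $t$.
\end{corollary}

\begin{proof}
Ellis \cite{Ellis} proved that $|S|\le|H|$ when $m$ is large in terms of $t$. So it suffices to show that $|S|\le m^2|H|$ for $t\ge2$. No ratio has a cycle of length $m-t+1$, and (\ref{e:hook}) gives $d_\lambda\ge\binom mt/m^2$ for all $\lambda\in\cP_t$. Now apply Lemma~\ref{lem:test} with $A=B=S$, together with (\ref{e:parseval}).
\end{proof}

In the next proof, the restriction to a coset of a pointwise stabiliser and the use of Young's rule follow Kane, Lovett and Rao \cite{KLR}.

\begin{lemma}\label{lem:cross}
Fix $c>0$ and let $m$ be large. Let $\ell$ be an integer with $m^{1/3}\le\ell\le m^{1-c}$, and put $D=\ell\log^2m$. Suppose that $B\subseteq\Sy_m$ has density at least $e^{-D}$. Then there are sets $J,J'\subseteq[m]$ with $|J|=|J'|\le\ell\log^6m$ such that the following holds. If $A\subseteq\Sy_m$ has density at least $e^{-D}$ and $|J^x\cap J'|\le\ell$ for all $x\in A$, then some $xy^{-1}$ with $x\in A$ and $y\in B$ has a cycle of length greater than $m-3\ell$.
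\end{lemma}

\begin{proof}
Put $K=\lceil\log^3m\rceil$, and keep only the elements of $B$ of the more common sign. Choose a bijection $F:J\to J'$ between subsets of $[m]$ to maximise $e^{-|J|/K}$ times the density of $B$ among the permutations extending $F$. Then $|J|\le K(D+1)\le\ell\log^6m$. After multiplying $A$ and $B$ on the right by the same permutation, we may assume that $F$ is the identity on $J$.

Put $Y=[m]\setminus J$, $m'=|Y|$ and $B'=B\cap\Sym(Y)$. For $x\in\Sy_m$, let $\bar x\in\Sym(Y)$ be obtained by deleting the points of $J$ from the cycles of $x$. The fibres of this map have equal sizes. Let $A'$ consist of the elements $\bar x$, for $x\in A$, of the more common sign. Then $A'$ and $B'$ have density at least $e^{-D}/2$ in $\Sym(Y)$.

We apply Lemma~\ref{lem:test} in $\Sym(Y)$ with $t=\ell$. Let $\lambda=(a,k,1^b)\in\cP_\ell$, and let $m'-j$ be the larger of the lengths of its first row and first column. Then $j\ge\ell-2$.

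Suppose first that $j>D$. Then $m'/3\le\max(a,b)\le m'-\lceil D\rceil$, so $d_\lambda\ge\binom{m'}{\lceil D\rceil}/m^2\ge e^{2D}$ by (\ref{e:hook}). By (\ref{e:parseval}), both $w_\lambda(A')$ and $w_\lambda(B')$ are at most $2e^{-D}$.

Suppose next that $j\le D$. The sign is constant on $A'$ and on $B'$, so transposing $\lambda$ changes neither weight. We may thus assume that $\lambda=(m'-j,\bar\lambda)$, where $\bar\lambda$ is a hook or has at most two columns. In particular, $d_{\bar\lambda}\le2^j$.

The character $\chi_\lambda$ is a constituent of the character induced from the character $1\times\chi_{\bar\lambda}$ of $\Sy_{m'-j}\times\Sy_j$. The value of this induced character at $g$ is at most $2^j$ times the number of $g$-invariant $j$-sets, and hence at most
\[2^j\sum_{i\le j}\binom{\cyc(g)}i\le(2D/j)^je^{\cyc(g)j/D}.\]
The average of $3^{\cyc(g)}$ over $\Sym(Y)$ is $\binom{m'+2}2$, so the average of $e^{\cyc(g)}$ over the ratios of $A'$ is at most $2e^D\binom{m'+2}2\le e^{2D}$. By (\ref{e:parseval}) and Jensen's inequality,
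\[w_\lambda(A')\le(2e^2D/j)^j\le(30\log^2m)^j.\]

Now let $i=Kj$, so that $i\le m'/2$. By the choice of $F$, the proportion of $B'$ mapping a given $i$-tuple of distinct points to another given tuple is at most $e^j(m'-i)!/m'!$. So the permutation character on such tuples has average at most $e^j$ over the ratios of $B'$. By Young's rule, it contains $\chi_\lambda$ with multiplicity $\binom ijd_{\bar\lambda}\ge K^j$. Hence $w_\lambda(B')\le(e/K)^j$.

In both cases $\sqrt{w_\lambda(A')w_\lambda(B')}<1/m$. By Lemma~\ref{lem:test}, there are $x\in A$ and $y\in B'$ such that $\bar xy^{-1}$ has a cycle of length $m'-\ell+1$. Put $g=xy^{-1}$. Since $y$ fixes $J$ pointwise, we have $\bar g=\bar xy^{-1}$. So $g$ has a cycle $C$ that misses only $\ell-1$ points of $Y$. Each $u\in J\setminus C$ satisfies $u^x\in J$ or $u^g\in Y\setminus C$. Hence $C$ misses fewer than $3\ell$ points in all.
\end{proof}

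\subsection{The case $H\le\Sy_{m-t}\times\Sy_t$ with $t$ small}

\begin{lemma}\label{lem:small}
Fix $0<c<1$. Let $1\le t\le m^{1-c}$, let $H_0\le\Sy_t$, and let $S$ be $(\Sy_{m-t}\times H_0)$-intersecting with density $\alpha$. Then $\alpha\le|H_0|^{1/2}m^{-(1/2-o(1))t}$ as $m\to\infty$.
\end{lemma}

\begin{proof}
If $t\le\sqrt m$, then $\binom mt\ge m^{t/2}$ and Corollary~\ref{cor:sets} applies. So assume that $t>\sqrt m$ and $\alpha\ge m^{-t}$. Fix $0<\gamma\le c/10$, and put $\kappa=m^\gamma$ and $\ell=\lceil t/\sqrt{\log m}\,\rceil$.

As in the spread approximation method \cite{KZ}, we first remove any concentration. Choose sets $V,V'$ of a common size $v\le t\log m$ to maximise $\kappa^v|S_1|$, where $S_1=\{x\in S\mid V^x=V'\}$. We may assume that $V'=V$. Since $|S|\le\kappa^v|S_1|$, we have
\[m^{-t}\le\alpha\le\kappa^v\binom mv^{-1}\le m^{-cv/2}.\]
So $v\le2t/c$, and $S_1$ has density at least $m^{-t}$ in $\Sym(V)\times\Sym(Y)$, where $Y=[m]\setminus V$. By maximality, the proportion of $S_1$ that maps a given $\ell$-subset of $Y$ onto a given set is at most $\kappa^{-\ell}$.

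For $\pi\in\Sym(V)$, let $S(\pi)=\{x|_Y\mid x\in S_1,\ x|_V=\pi\}$. Let $\pi,\pi'$ be the restrictions to $V$ of two independent uniformly random elements of $S_1$. We apply Lemma~\ref{lem:cross} in $\Sym(Y)$, with $D=\ell\log^2|Y|$. Each of $S(\pi)$ and $S(\pi')$ has density less than $2e^{-D}$ with probability at most $2e^{-D}m^t\le\kappa^{-\ell}$. If $S(\pi')$ has density at least $2e^{-D}$, let $J,J'$ be the sets given by the lemma for $B=S(\pi')$. The proportion of $x\in S_1$ with $|J^x\cap J'|>\ell$ is at most $\binom{|J|}\ell^2\kappa^{-\ell}\le\kappa^{-\ell/2}$. So the probability that such elements make up more than half of $S(\pi)$ is at most $2\kappa^{-\ell/2}$. Thus, except with probability at most $4\kappa^{-\ell/2}<9^{-v}$, the following holds:
\begin{itemize}
\item[$(*)$] some ratio $g$ of $S_1$ restricts to $\pi\pi'^{-1}$ on $V$ and has a cycle in $Y$ that misses fewer than $3\ell$ points of $Y$.
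\end{itemize}
Such an element $g$ has an invariant $t$-set $\Gamma$ on which its cycle type is that of an element of $H_0$. The long cycle is disjoint from $\Gamma$, so $|\Gamma\setminus V|<3\ell$. In particular, $v\ge t/2$.

Let $Q$ be given by Lemma~\ref{lem:group} for $H_0\le\Sy_t$ and $r=v^{1/2+\gamma}$, so that $|Q|\le v^{(1-\gamma)/2}$. Apply Theorem~\ref{thm:cycles} to $\pi,\pi'\in\Sym(V)$, with $\eps=\gamma$ and $M=|S_1|/(m-v)!$. With positive probability, its conclusion and $(*)$ both hold. We obtain $g$ and $\Gamma$ as above, and cycles of $g$ in $V$ of lengths $p_1,\dots,p_k$, with
\[M\le e^vm^{(1/2+2\gamma)f}p_1!\cdots p_k!,\qquad f=v-p_1-\dots-p_k.\]
Let $t_1$ be the total length of those of these cycles that lie in $\Gamma$. Then $t\le t_1+f+3\ell$. The product of the corresponding factorials is at most $m^{t_1}$, and at most $2^t|H_0|$ by Lemma~\ref{lem:group}. So it is at most the geometric mean of these two bounds. The product of the other factorials is at most $m^{v-f-t_1}$. Since $(m-v)!/m!\le(e/m)^v$, we conclude that
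\[\alpha\le(e\kappa/m)^vM\le(e^2m^{3\gamma})^v\,2^{t/2}|H_0|^{1/2}m^{-(f+t_1)/2}\le|H_0|^{1/2}m^{-t/2+7\gamma t/c}.\]
As $\gamma$ can be arbitrarily small, the lemma follows.
\end{proof}

\subsection{Arbitrary subgroups}

\begin{proposition}\label{prop:sym}
Let $H\le\Sy_m$ have index $n$, and let $S$ be $H$-intersecting. Then $|S|\le|H|n^{1/2+o(1)}$ as $m\to\infty$, uniformly in $H$.
\end{proposition}

\begin{proof}
We may assume that $n>2$ and $|S|\ge|H|$. Fix $0<\eps\le1/10$, and put $E=\exp(m^{1-\eps/10})$.

\subsubsection*{Case {\rm(i)}: $E\le n^\eps$}
Take $Q$ from Lemma~\ref{lem:group} with $r=m^{1/2+\eps}$, and apply Theorem~\ref{thm:cycles} to the uniform distribution on $S$. We obtain $|S|\le Em^{(1/2+2\eps)f}P$, where $P=p_1!\cdots p_k!$ satisfies
\[P\le(m-f)!\le m!\,(e/m)^f\qquad\text{and}\qquad P\le2^{\sqrt m}|H|.\]
The first bound gives $1/n\le|S|/m!\le Em^{-f/4}$, so $m^f\le n^5$. Multiplying the two bounds, we get
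\[|S|^2\le E^3m^{5\eps f}\,m!\,|H|\le n^{1+28\eps}|H|^2.\]

\subsubsection*{Case {\rm(ii)}: $E>n^\eps$}
Then $\log n\le m^{1-c}$ with $c=\eps/11$. An invariant $t$-set gives $n\ge\binom mt$, so $H$ has no invariant set of size between $m/3$ and $2m/3$. Hence $H$ has an orbit of size $m-t$ with $t<m/3$. As $n\ge3^t$, we have $t\le m^{1-c}$.

For large $k$, a transitive subgroup of $\Sy_k$ not containing $\A_k$ has index at least $2^{k/4}$. For primitive groups this follows from Mar\'oti's theorem, and for imprimitive groups from $|\Sy_{ab}:\Sy_a\wr\Sy_b|\ge(b!)^{a-1}$. So $H$ induces at least $\A_{m-t}$ on its long orbit. The kernel of its action on the other $t$ points is a normal subgroup of index at most $t!$, and therefore contains $\A_{m-t}$. Let $H_0$ be the group induced on those $t$ points. Then $t\ge1$, $H\le\Sy_{m-t}\times H_0$, and
\[m^{ct}\le\binom mt\le n\le2m^t/|H_0|.\]
Lemma~\ref{lem:small} now gives $|S|/m!\le n^{-1/2+o(1)}$.

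In both cases $|S|\le|H|n^{1/2+14\eps}$ for large $m$, and $\eps$ is arbitrary.
\end{proof}

To pass from simple groups to their powers, we use the following observation.

\begin{lemma}\label{lem:product}
Let $G\le\Sym(\Omega)$ have a transitive subgroup $N=N_1\times\dots\times N_k$. Let $K_i$ be the projection of $N_\omega\cap(N_1\times\dots\times N_i)$ to $N_i$. Suppose that, for each $i$, the intersecting subsets of $N_i$ acting on the cosets of $K_i$ have size at most $|K_i||N_i:K_i|^\beta$. Then the intersecting subsets of $G$ have size at most $|G_\omega||\Omega|^\beta$.
\end{lemma}

\begin{proof}
Since $|G_\omega|=|G:N||N_\omega|$, we may split an intersecting subset among the right cosets of $N$, and so assume that $G=N$. If two of its elements agree in the coordinates after the $i$th, then their ratio is conjugate in $N$ to an element of $N_\omega\cap(N_1\times\dots\times N_i)$. So, once the later coordinates are fixed, the possible $i$th coordinates form an intersecting subset for $N_i$ on the cosets of $K_i$. The result follows from $|N_\omega|=\prod_i|K_i|$.
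\end{proof}

\subsection*{Proof of Theorem~\ref{thm:qp}}
The socle $N=\A_m^k$ is transitive. Let $K<\A_m$ have index $n$, so that $n\ge m$. An intersecting subset for $\A_m$ on the cosets of $K$ is $K$-intersecting in $\Sy_m$. By Proposition~\ref{prop:sym}, its size is at most $|K|(2n)^{1/2+o(1)}\le|K|n^{1/2+\eps}$. The last bound also holds trivially for $K=\A_m$. Now apply Lemma~\ref{lem:product}. \qed

\section{Intersecting subsets in primitive actions}\label{sec:prim}

For small stabilisers we use a rank argument. The use of a polynomial in the number of fixed points is classical; see \cite{CDF}.

\begin{lemma}\label{lem:rank}
Let $\cK\subseteq\{2,\dots,m\}$ and $\cL\subseteq\{0,\dots,m-1\}$. Suppose that every ratio $g\ne1$ of $S\subseteq\Sy_m$ has a cycle with length in $\cK$ or satisfies $\fix(g)\in\cL$. Then $|S|\le8^m(|\cK|+1)^{2m}m^{|\cL|}$.
\end{lemma}

\begin{proof}
Let $k=|\cK|+1$. The power sums with degrees in $\{1\}\cup\cK$ define a map $\mathbb C^k\to\mathbb C^k$ whose Jacobian is not identically zero. Its image contains a dense Zariski open set, so every vector is a sum of two vectors in the image. Hence there are $z_1,\dots,z_{2k}\in\mathbb C$ with $\sum_iz_i=1$ and $\sum_iz_i^j=0$ for all $j\in\cK$. Put
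\[\Phi(g)=\prod_C\sum_iz_i^{|C|},\qquad\Psi(g)=\prod_{l\in\cL}(\fix(g)-l),\]
where $C$ runs over the cycles of $g$.

The value $\Phi(g)$ is a sum over the $g$-invariant colourings $[m]\to[2k]$, with weights independent of $g$. A colouring is invariant under $xy^{-1}$ exactly when $x$ and $y$ carry it to the same colouring. So the matrix $(\Phi(xy^{-1}))_{x,y\in S}$ has rank at most $(2k)^{2m}$. Next, $\Psi(xy^{-1})$ is a linear combination of the numbers $\binom{\fix(xy^{-1})}j$ with $j\le|\cL|$, and these count the injections on $j$ points that both $x$ and $y$ extend. So $(\Psi(xy^{-1}))_{x,y\in S}$ has rank at most $2^mm^{|\cL|}$. The entrywise product of the two matrices is diagonal and nonsingular, and its rank is at most the product of their ranks.
\end{proof}

In the next two lemmas, $H\le\Sy_m$ has index $n$ and $S$ is $H$-intersecting. Note that $|H|n^{1/3}=|H|^{2/3}(m!)^{1/3}$.

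\subsection{The case $H=\Sy_a\wr\Sy_b$}

\begin{lemma}\label{lem:wreath}
If $H=\Sy_a\wr\Sy_b$ with $ab=m$ and $a,b\ge2$, then $|S|\le|H|n^{1/3+o(1)}$.
\end{lemma}

\begin{proof}
Suppose first that $a\ge m^{1/4}$. Fix $0<\eps\le1/10$, put $q=m^{1/2+2\eps}$, and apply Theorem~\ref{thm:cycles} to $S$ with $Q=\emptyset$. The resulting ratio preserves a partition into $b$ blocks of size $a$. Each of the given cycles either lies in one block or induces a cycle of the same length on the blocks. Since the lengths are distinct, the cycles of the second kind have total length at most $b\le m^{3/4}$. Let $f_j$ be the number of points of the $j$th block that are not on cycles of the first kind. Then
\[|S|\le e^{o(m)}\prod_{j=1}^bq^{f_j}(a-f_j)!\le e^{o(m)}\prod_{j=1}^ba!\,(eq/a)^{f_j}\le e^{o(m)}\max\{|H|,(eq)^m\}.\]
If the maximum is $|H|$, we are done because $n\ge2^{m/4}$. Otherwise $n\ge m^{m/4}$. As $|H|\ge(a/e)^m$, we have $|H|n^{1/3}\ge m^{m/2-o(m)}$, and so $|S|\le|H|n^{1/3+12\eps}$.

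Suppose now that $a<m^{1/4}$. If $g\in H$ has no cycle with length in $\cK=\{2,\dots,a\}$, then its fixed points form a union of blocks. So Lemma~\ref{lem:rank} gives $|S|\le8^ma^{2m}m^b$. Also $|H|=a^mm^be^{O(m)}$ and $a^4m^{1/a}=O(m)$. Hence
\[\frac{|S|^3}{|H|^2\,m!}\le e^{O(m)}\Bigl(\frac{a^4m^{1/a}}m\Bigr)^m\le e^{O(m)}.\]
This is $n^{o(1)}$, since $n\ge m^{m/4-o(m)}$.
\end{proof}

\subsection{Primitive subgroups}

We use a result of Burness and Guralnick \cite[Corollary~2]{BG}: in a primitive group that is not a Cameron group, an element of prime order $p$ fixes a proportion at most $1/\sqrt{p+1}$ of the points.

\begin{lemma}\label{lem:primH}
If $H$ is primitive and does not contain $\A_m$, then $|S|\le n^{1/3+o(1)}$.
\end{lemma}

\begin{proof}
By Mar\'oti's theorem, $n=m^{m-o(m)}$. We shall find a set $\cK$ of size $O(\log^4m)$ such that $\fix(g)$ takes only $o(m)$ values greater than $m/3$, as $g$ runs over the elements of $H$ with no cycle length in $\cK$. The result then follows from Lemma~\ref{lem:rank}.

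Suppose that $H$ is not a Cameron group. Let $\cK$ consist of the integers in $[2,m]$ with no prime factor greater than $7$. If $g\ne1$ has no cycle length in $\cK$, then some power of $g$ has prime order at least $11$. So $\fix(g)\le m/\sqrt{12}<m/3$.

Suppose that $H\le\Sy_a\wr\Sy_j$ acts on $\Gamma^j$, where $\Gamma$ is the set of $i$-subsets of $[a]$, $ij\ge2$ and $|\Gamma|\ge3$. Let $\cK=\{2,\dots,i\}$, and note that $i\le\log_2m$. Let $g\in H$ have no cycle length in $\cK$ and more than $m/3$ fixed points. An element that permutes the $j$ coordinates nontrivially fixes at most $m/|\Gamma|$ points. So $g=(g_1,\dots,g_j)\in\Sy_a^j$, and each $g_l$ fixes more than a third of $\Gamma$.

Let $f_l$ be the number of fixed points of $g_l$ on $[a]$. We claim that $f_l\ge i$. Otherwise each invariant $i$-set contains at least two moved points, and so does its complement. Exchanging one of each gives at least four $i$-sets that split exactly two cycles of $g_l$, and each such set arises from at most two invariant sets. Then at most a third of $\Gamma$ is invariant, a contradiction.

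If $g_l$ had a cycle with length in $\cK$, then a point of this cycle together with $i-1$ fixed points would give a cycle of that length on $\Gamma$, and hence on $\Gamma^j$. So it has none, and $\fix(g)=\prod_l\binom{f_l}i$. For $i\ge2$ there are at most $a^j=o(m)$ such products. For $i=1$ we have $m=a^j$ with $j\ge2$, and there are again $o(m)$ products. This is clear when $a$ is bounded. For $a\to\infty$ it follows from the theorem of Erd\H{o}s \cite{Erd} that only $o(a^2)$ integers are products of two elements of $[a]$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:prim}}
If $G$ has a regular subgroup, then it has the EKR property, since $S$ meets each right coset of that subgroup at most once. Otherwise, by the O'Nan--Scott theorem \cite[Chapter~4]{DM}, $G$ is almost simple or of product action type. The stabiliser in the socle is then $K^k$, where $K$ is the stabiliser in $\A_m$ of a point in a faithful primitive action of $\A_m$ or $\Sy_m$. Thus $K$ has index at most $2$ in a group $H$ covered by Corollary~\ref{cor:sets}, Lemma~\ref{lem:wreath} or Lemma~\ref{lem:primH}. So the intersecting subsets of $\A_m$ on the cosets of $K$ have size at most $|K||\A_m:K|^{1/3+o(1)}$, and Lemma~\ref{lem:product} gives the bound. Finally, $\rho(G/\Omega)\le|\Omega|^{-1/6+\eps}$ and $|\Omega|\ge m$. \qed

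\section{Examples of large intersecting subsets}\label{sec:ex}

A permutation whose cycles are all much shorter than $\sqrt m$ has many cycles of equal length. A small diagonal subgroup can account for nearly all of them.

\begin{construction}\label{cons:sharp}
For large $m$, put
\[a=\lfloor\sqrt m/\log m\rfloor,\qquad q=2\lceil\log m\rceil,\qquad c=\lfloor m/q\rfloor-a^2,\qquad b=m-qc.\]
Let $G=\A_m$ and $H=\A_b\times\Sy_c$, where $\A_b$ acts naturally on $b$ points and $\Sy_c$ acts diagonally on $q$ copies of $[c]$. Since $q$ is even, $H<G$. Let $\Omega$ be the set of cosets of $H$ in $G$. Let $S=\A_a^k$ act on $k=\lfloor m/a\rfloor-q$ disjoint $a$-sets and fix the other points.
\end{construction}

\begin{lemma}\label{lem:sharp}
In Construction~$\ref{cons:sharp}$, the subgroup $S$ is intersecting for $G$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $g\in S$. Group as many of its cycles as possible into bundles of $q$ cycles of equal length, and call this length the weight of the bundle. At most $qa^2$ points are left over, so the weights have sum at least $c$. Every weight is at most $a$. At least $a$ of the weights equal $1$, because $g$ has at least $qa$ fixed points. Hence some set of bundles has total weight exactly $c$. The other cycles form an even permutation of $b$ points, so $g$ is conjugate in $\Sy_m$ to an element of $H$. Since $g$ commutes with a transposition, the conjugating element can be chosen in $\A_m$.
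\end{proof}

\subsection*{Proof of Theorem~\ref{thm:sharp}}
In Construction~\ref{cons:sharp}, both $b$ and $c$ are $O(m/\log m)$. So $\log|H|=O(m)$ and $\log|\Omega|=m\log m+O(m)$. On the other hand,
\[\log|S|=k\log(a!/2)=\tfrac12m\log m-m\log\log m+O(m).\]
Thus $|S|=|H||\Omega|^{1/2-o(1)}$, and $S$ is intersecting by Lemma~\ref{lem:sharp}. \qed

\end{document}
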